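# Stable twelve-fold and higher-order Floquet quasicrystals of Bose gases in twisted bilayer optical lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We show analytically that single-frequency modulation of the intralayer interaction can sustain quasicrystal patterns in a weakly damped Bose gas in a commensurate twisted bilayer lattice. In the low-energy regime we obtain the resonance condition, the threshold and the nonlinear coupling of the driven density waves in closed form. The twist allows two waves of the layer imbalance to excite a phonon, and this process fixes the symmetry of the pattern. Within the resulting amplitude equations we prove that every $N\ge3$ has an open interval of drive frequencies in which the regular $2N$-fold pattern is stable and is the unique minimum of a Lyapunov function. The comparison includes all numbers, directions and intensities of waves. The result holds for every nontrivial commensurate twist and every lattice depth. An explicit twelve-fold window is given, and stability against sidebands and long-wavelength sound is derived at leading order. Twelve-fold order, previously seen in this system only as a transient, thus becomes a steady state of the drive.

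## I. Introduction

A relative twist between two lattices can change their collective behavior completely. Bilayer graphene superconducts at a small angle [1] and forms a twelve-fold quasicrystal at $30^\circ$ [2]. Spin-dependent optical lattices offer the same geometry to cold atoms [3], and a Bose-Einstein condensate (BEC) has been prepared in such a bilayer [4].

Quasicrystalline order in a BEC is usually imprinted by an external potential [5]. Proposals for self-organized quasicrystals use spin-orbit coupling or long-range interactions [6,7], and aperiodic states of undriven mixtures in spin-dependent lattices have also been studied [8].

Periodic driving provides another route to spatial order, through Faraday waves [9]. Hexagonal density wave (DW) patterns [10] and Faraday waves of a coherently coupled mixture [11] have been observed. For single-frequency driving of one component, theory and experiment find a stable square pattern [12,13], while stripes suffer long-wavelength instabilities [14].

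Fan, Wang and Li [15] simulated a twisted hexagonal bilayer at $\theta=9.43^\circ$ with modulated intralayer interactions and found a twelve-fold ($D_{12}$) pattern at one evolution time. Their patterns generally last less than 1 ms, and heating eventually destroys the order. They left the analytical resonance condition open.

In classical fluids, quasipatterns are favored when a wave saturates itself more strongly than it suppresses other waves [16,17]. A second-harmonic resonance can bring this about and gives a sequence of patterns of increasing order [18–20]. That mechanism is our starting point. Those studies identify the preferred state by comparing a list of candidate patterns. We instead adapt the bound of Yudin [21] and of Cohn and Kumar [22] to a problem in which the number and intensities of the waves are also free.

This work shows that the twisted bilayer has the required resonance and can sustain a quasicrystal of any even order $2N\ge8$. The reductions in Secs. II, III and IV A, and the treatment of slow modulations in Sec. IV C, are asymptotic expansions. The selection and stability statements for the amplitude equations are proved. All numbers are direct evaluations of the formulas given.

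## II. Theoretical Model

We consider the bulk of a quasi-two-dimensional condensate and set $\hbar=1$. The coupled Gross-Pitaevskii (GP) equations are

$$
i\partial_t\psi_j=\Big[-\frac{\nabla^2}{2m}+V_j+g(t)|\psi_j|^2+g_0|\psi_{3-j}|^2+W_j\Big]\psi_j+\Omega\,\psi_{3-j},
\tag{1}
$$

with $j=1,2$ and $g(t)=g_0+g_m\cos\omega t$. The potentials $V_1\neq V_2$ are copies of one hexagonal lattice at a commensurate relative angle $\theta$. We take $g_0,\Omega>0$. As in Ref. [15], the mean interaction is SU(2) symmetric and only its intralayer part is driven.

A driven pattern can attract nearby states only if energy is removed. We therefore add

$$
W_{1,2}=\partial_t(\lambda_n n\pm\lambda_s s),
$$

where $n$ and $s$ are the sum and difference of the layer densities, averaged over a moiré cell. Such number-conserving potentials describe feedback cooling [23] and are a local model of energy damping by a thermal cloud [24]. We treat $\lambda_n$ and $\lambda_s$ as small phenomenological constants with $0<\lambda_s\ll\lambda_n$.

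Let $u_j>0$ be the lowest Bloch function of layer $j$, with energy $E_0$. It is normalized by $\langle u_j^2\rangle=1$, where brackets denote the moiré-cell average. We assume that the interaction energy, $\Omega$ and $\omega$ are small compared with the kinetic energy at the edge of the moiré Brillouin zone. The effective-mass expansion [25] then gives

$$
\psi_1\simeq e^{-iE_0t}u_1\Phi_1,\qquad \psi_2\simeq-e^{-iE_0t}u_2\Phi_2,
$$

with slowly varying $\Phi_j$. Hexagonal symmetry makes the effective mass isotropic, so it is the same in both layers, and we set it to one. Projecting Eq. (1) on $u_j$ yields

$$
\begin{aligned}
i\partial_t\Phi_{1,2}&=\big(-\tfrac12\nabla^2+U_n\pm U_s\big)\Phi_{1,2}-J\Phi_{2,1},\\
U_n&=(g_n+h\cos\omega t)\,n+\lambda_n\partial_tn,\\
U_s&=(g_s+h\cos\omega t)\,s+\lambda_s\partial_ts .
\end{aligned}
\tag{2}
$$

Here $J=\Omega\langle u_1u_2\rangle$, $h=g_m\langle u_1^4\rangle/2$, and

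$$
g_n=\frac{g_0}{4}\big\langle(u_1^2+u_2^2)^2\big\rangle,\qquad
g_s=\frac{g_0}{4}\big\langle(u_1^2-u_2^2)^2\big\rangle .
\tag{3}
$$

No expansion in the lattice depth has been made. Equation (3) shows the role of the twist: $g_s$ vanishes for aligned layers and is positive whenever $V_1\ne V_2$.

Let $\mathcal H$ be the GP energy of Eq. (2) without drive and damping. For $h=\lambda_s=0$ it satisfies

$$
\frac{d\mathcal H}{dt}=-\lambda_n\int(\partial_tn)^2\,d^2r .
\tag{4}
$$

## III. Dynamical behavior

Write $\Phi_{1,2}=\sqrt{(n\pm s)/2}\,e^{i(\Theta\pm\vartheta)}$ and linearize about $n=n_0$, $s=\vartheta=0$. We define

$$
\mu_{n,s}=g_{n,s}n_0,\qquad \epsilon=k^2/2,\qquad \nu=\epsilon+2J .
$$

A wave of the layer imbalance, or spin wave, with wave number $k$ obeys

$$
\partial_ts=2n_0\nu\,\vartheta,\qquad \partial_t\vartheta=-\frac{\nu s}{2n_0}-U_s .
\tag{5}
$$

Eliminating $\vartheta$ gives the damped Mathieu equation

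$$
\partial_t^2s+2\Gamma\partial_ts+\big(E_s^2+2n_0\nu h\cos\omega t\big)s=0,
\tag{6}
$$

with $E_s^2=\nu(\nu+2\mu_s)$ and $\Gamma=n_0\nu\lambda_s$. In its first tongue the growth rate is

$$
\sqrt{\gamma^2-\Delta^2}-\Gamma,\qquad \gamma=\frac{n_0\nu h}{\omega},\qquad \Delta=E_s-\frac\omega2 .
\tag{7}
$$

The resonant wave number and the threshold are therefore

$$
\frac{k^2}{2}=\sqrt{\mu_s^2+\omega^2/4}-\mu_s-2J,\qquad h_c=\lambda_s\omega .
\tag{8}
$$

The total density carries phonons with $E_n^2(q)=\epsilon_q(\epsilon_q+2\mu_n)$, where $\epsilon_q=q^2/2$. The same calculation gives them the threshold $\lambda_n\omega\gg h_c$. Higher tongues also need a much stronger drive at weak damping. Just above $h_c$, only spin waves near the circle (8) grow, with maximal rate $\sigma=\Gamma(h/h_c-1)$.

Two such waves force the density at frequency $\omega$ and at a wave number $q\le2k$. We work below the phonon resonance, $E_n(2k)<\omega$. This means $0<\epsilon<\epsilon_c$, where $\epsilon_c$ is the unique positive root of

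$$
3\epsilon^2+2(\mu_n-\mu_s-2J)\epsilon-4J(J+\mu_s)=0 .
\tag{9}
$$

The frequency $\omega=2E_s$ increases with $\epsilon$, so we use $\epsilon$ to label it.

## IV. Moiré quasicrystal patterns

### A. Density wave amplitude

We first set $h=\lambda_s=0$ and consider finitely many small waves on the resonant circle,

$$
s=\sum_{\mathbf k}a_{\mathbf k}e^{i\mathbf k\cdot\mathbf r-i\omega t/2}+\text{c.c.}
$$

The layer-exchange symmetry of Eq. (2) excludes quadratic terms from the equation for $a_{\mathbf k}$. A cubic term $a_{\mathbf k_1}a_{\mathbf k_2}a^*_{\mathbf k_3}$ is resonant if $\mathbf k_1+\mathbf k_2=\mathbf k+\mathbf k_3$. On a circle, either the two pairs coincide or both sums vanish. The averaged equations thus take the form familiar from parametrically excited waves [26],

$$
\dot a_{\mathbf k}=-\sum_{\mathbf k'}T_{\mathbf k\mathbf k'}|a_{\mathbf k'}|^2a_{\mathbf k}-\sum_{\mathbf k'\ne\pm\mathbf k}S_{\mathbf k\mathbf k'}a_{\mathbf k'}a_{-\mathbf k'}a^*_{-\mathbf k}.
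\tag{10}
$$

Rotation and reflection invariance make $T$ and $S$ symmetric. We will need only their real parts, and these follow from the energy balance (4).

To find the density response we combine the continuity and momentum equations of Eq. (2). The coupling $J$ drops out, leaving the exact identity

$$
\partial_t^2n+\tfrac14\nabla^4n=\partial_\alpha\partial_\beta\sum_j\mathrm{Re}\big(\partial_\alpha\Phi_j^*\partial_\beta\Phi_j\big)+\nabla\cdot(n\nabla U_n+s\nabla U_s).
$$

At second order in the spin waves, $\delta n=n-n_0$ obeys

$$
\begin{aligned}
&\big(\partial_t^2-\lambda_nn_0\nabla^2\partial_t+\tfrac14\nabla^4-\mu_n\nabla^2\big)\delta n\\
&\qquad=\partial_\alpha\partial_\beta\Big(n_0\,\partial_\alpha\vartheta\,\partial_\beta\vartheta+\frac{\partial_\alpha s\,\partial_\beta s}{4n_0}\Big)+\frac{g_s}{2}\nabla^2s^2 .
\end{aligned}
\tag{11}
$$

By Eq. (5), a positive-frequency wave has $\vartheta=-iE_ss/(2n_0\nu)$. At the sum frequency, the two terms in the bracket therefore combine with the factor

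$$
\frac{1-E_s^2/\nu^2}{4n_0}=-\frac{g_s}{2\nu}.
$$

For $\mathbf q=\mathbf k+\mathbf k'$ we have $\mathbf q\cdot\mathbf k=\mathbf q\cdot\mathbf k'=\epsilon_q$. The oscillating part of the density is then

$$
\begin{aligned}
\delta n&=\sum_{\mathbf k,\mathbf k'}\rho(q)\,a_{\mathbf k}a_{\mathbf k'}e^{i\mathbf q\cdot\mathbf r-i\omega t}+\text{c.c.},\\
\rho(q)&=\frac{g_s\epsilon_q\,(1+\epsilon_q/2\nu)}{\omega^2-E_n^2(q)+2i\omega\lambda_nn_0\epsilon_q}.
\end{aligned}
\tag{12}
$$

The static part of $\delta n$ dissipates nothing at this order, and number conservation removes $\mathbf q=0$. Each $\mathbf q\neq0$ comes from one unordered pair of waves. The mean power lost per unit area is thus

$$
2\lambda_n\omega^2\sum_{\mathbf k,\mathbf k'}(2-\delta_{\mathbf k\mathbf k'})\,|\rho(q)|^2|a_{\mathbf k}|^2|a_{\mathbf k'}|^2 .
$$

The spin-wave energy density is $n_0\nu\vartheta^2+(\nu+2\mu_s)s^2/4n_0$. Its mean is $(\omega^2/4n_0\nu)\sum|a_{\mathbf k}|^2$. Differentiating this with Eq. (10) and comparing coefficients in Eq. (4) gives

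$$
\mathrm{Re}\,T_{\mathbf k\mathbf k'}=4n_0\nu\lambda_n(2-\delta_{\mathbf k\mathbf k'})|\rho(q)|^2,\qquad \mathrm{Re}\,S_{\mathbf k\mathbf k'}=0 .
\tag{13}
$$

We now restore $\lambda_s$ and $h\simeq h_c$. They add $-\Gamma a_{\mathbf k}-i\gamma a^*_{-\mathbf k}$ to Eq. (10) and change the cubic coefficients by $O(\lambda_s)$. Label the pairs $\pm\mathbf k_j$ by distinct directions $\phi_j$ modulo $\pi$, and put

$$
a_{\mathbf k_j}=e^{-i\pi/4}(A_j+iB_j),\qquad a_{-\mathbf k_j}=e^{-i\pi/4}(A_j^*+iB_j^*).
$$

The standing wave $A_j$ grows at the rate $\sigma$, whereas $B_j$ decays at the rate $\gamma+\Gamma$.

At $B=0$, every cubic term is a multiple of $e^{-i\pi/4}|A_l|^2A_j$. The real parts of $T$ and $S$ act on $A_j$. Their imaginary parts generate $B_j=O(A^3/\Gamma)$, which feeds back only at fifth order. As $\sigma\to0$ at fixed damping, we obtain

$$
\dot A_j=\Big(\sigma-\sum_lM_{jl}I_l\Big)A_j,\qquad I_l=|A_l|^2,
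\tag{14}
$$

where

$$
M_{jj}=\tfrac12K(1),\qquad M_{jl}=K\big(\cos^2(\phi_j-\phi_l)\big)\quad(j\ne l).
$$

Two waves at an angle $\phi$ have $\epsilon_q=4\epsilon\cos^2(\phi/2)$. To leading order in the damping, Eqs. (12) and (13) therefore give

$$
\begin{aligned}
K(y)&=\frac{128\,n_0\lambda_ng_s^2\epsilon^2}{\nu}\left[\ell\Big(\frac{1+\sqrt y}{2}\Big)+\ell\Big(\frac{1-\sqrt y}{2}\Big)\right],\\
\ell(z)&=\left[\frac{z(\nu+2\epsilon z)}{\omega^2-8\mu_n\epsilon z-16\epsilon^2z^2}\right]^2 .
\end{aligned}
\tag{15}
$$

This coupling is proportional to $g_s^2$, so it is absent without the twist.

For $\epsilon<\epsilon_c$, the denominator of $\ell$ can be expanded in a geometric series that converges beyond $z=1$. All Taylor coefficients of $\ell$ from $z^2$ onward are positive, and odd powers of $\sqrt y$ cancel in Eq. (15). Hence *$K$ and all its derivatives are positive on $0\le y\le1$*.

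### B. The real-space moiré quasicrystal patterns

Equation (14) is the gradient flow $\dot A_j=-\partial F/\partial A_j^*$ of

$$
F=-\sigma\sum_jI_j+\frac12\sum_{j,l}M_{jl}I_jI_l .
$$

Let $w_j=I_j/\sum_lI_l$. Minimizing over the total intensity gives $F=-\sigma^2/2Q$, where $Q=\sum M_{jl}w_jw_l$. The preferred pattern minimizes $Q$. We call $N$ waves of equal intensity, with directions spaced by $\pi/N$, the regular $2N$-fold pattern.

Let $y_1\le\dots\le y_{N-1}$ be the numbers $\cos^2(j\pi/N)$, $j=1,\dots,N-1$, counted with repetition. For $y=\cos^2\phi$,

$$
P(y)=\prod_{j=1}^{N-1}(y-y_j)=\frac{\sin^2N\phi}{4^{N-1}\sin^2\phi}\ge0 .
$$

Write $K=H+PR$, where $H$ is the Hermite interpolant of $K$ at these nodes, of degree at most $N-2$. The factor $R(y)$ is the divided difference $K[y_1,\dots,y_{N-1},y]$. It is positive and increasing, because the derivatives of $K$ are positive.

**Selection criterion.** *If*

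$$
H(1)<\tfrac12K(1)<H(1)+P(1)R(0),
\tag{16}
$$

*then the regular $2N$-fold pattern minimizes $F$ among all finite sets of directions and all intensities. The minimum is unique up to a rotation and the phases of the $A_j$. It is linearly stable against intensity changes and against waves in every other direction.*

To prove this, set

$$
f=H+\kappa P,\qquad \kappa=\frac{K(1)/2-H(1)}{P(1)} .
$$

Condition (16) says that $0<\kappa<R(0)$. Thus $f(1)=M_{jj}$ and $K-f=P(R-\kappa)\ge0$, with equality only at the nodes.

We next show that $f$ has positive Fourier coefficients. Newton's interpolation formula reads

$$
f=\sum_{d=0}^{N-2}K[y_1,\dots,y_{d+1}]\,P_d+\kappa P_{N-1},\qquad P_d=\prod_{j\le d}(y-y_j),
$$

and every coefficient in it is positive. With $\zeta=e^{2i\phi}$,

$$
y-\cos^2\frac{j\pi}{N}=\frac{(\zeta-e^{2\pi ij/N})(\zeta-e^{-2\pi ij/N})}{4\zeta}.
$$

The smallest nodes correspond to the $N$th roots of unity nearest to $-1$. Let $p_a(\zeta)$ be the monic polynomial whose zeros are the $a$ consecutive such roots centered on $-1$. Then $P_d=p_ap_b/(4\zeta)^d$ for $d\ge1$. Here $a=b=d$ if $N-d$ is odd, and $(a,b)=(d-1,d+1)$ otherwise. The Gaussian binomial theorem gives

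$$
p_a(\zeta)=\sum_{r=0}^a\zeta^{a-r}\prod_{t=1}^r\frac{\sin[\pi(a-t+1)/N]}{\sin(\pi t/N)} .
$$

These coefficients are positive because $a,b<N$. Consequently

$$
f(\cos^2\phi)=\sum_{|r|<N}f_re^{2ir\phi},\qquad f_r>0 .
$$

For any directions and weights it follows that

$$
Q\ge\sum_{j,l}w_jw_lf\big(\cos^2(\phi_j-\phi_l)\big)=\sum_{|r|<N}f_r\Big|\sum_jw_je^{2ir\phi_j}\Big|^2\ge f_0 .
\tag{17}
$$

The first inequality is an equality exactly when all occupied directions differ by multiples of $\pi/N$. The second then requires the discrete Fourier transform of the weights to vanish for $r=1,\dots,N-1$. This means $w_j=1/N$, which proves minimality and uniqueness.

On the regular pattern each intensity is $I=\sigma/(Nf_0)$, and perturbations obey $\delta\dot I_j=-2I\sum_lM_{jl}\delta I_l$. There $M$ coincides with the matrix of $f$, which is positive definite by the sum of squares in Eq. (17). A wave in a new direction $\phi$ has the growth rate

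$$
\sigma-I\sum_jK\big(\cos^2(\phi-\phi_j)\big)<\sigma-INf_0=0 .
$$

This completes the proof.

**Occurrence of every order.** *For any positive $J$, $\mu_n$, $\mu_s$ and every $N\ge3$, condition (16) holds on a nonempty open interval of drive frequencies.*

The prefactor in Eq. (15) plays no role in this statement, so we drop it. As $\epsilon\to0$, $\ell$ becomes proportional to $z^2$ and $K$ to $1+y$. The interpolation is then exact, and $H(1)/K(1)\to1$.

As $\epsilon\to\epsilon_c$, $K(1)$ diverges while $K$ and $K'$ stay bounded at the nodes. Hence $H(1)/K(1)\to0$, and there is a largest $\epsilon_N<\epsilon_c$ at which $H(1)=K(1)/2$. Just above $\epsilon_N$ the left inequality of (16) holds. The right one holds by continuity, since $P(1)R(0)>0$. This proves the statement.

These conclusions survive the terms omitted from Eq. (15), which have relative orders $\lambda_n^2$ and $\lambda_s/\lambda_n$. Such terms keep $M$ real and symmetric, by rotation and reflection invariance. They are smooth in $y$, because the oscillating density response has no pole for $q\le2k$ and the factor $q^2$ in the static denominator cancels against the source. The proof used only positivity of the Newton coefficients and $0<\kappa<\min R$. These strict inequalities persist under small smooth changes of $K$ and $M_{jj}$.

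The layer densities in the selected state are

$$
|\psi_{1,2}|^2\simeq u_{1,2}^2\left[\frac{n_0}{2}\pm2\sqrt I\cos\Big(\frac{\omega t}{2}+\frac\pi4\Big)\sum_{j=0}^{N-1}\cos(\mathbf k_j\cdot\mathbf r+\alpha_j)\right].
\tag{18}
$$

The pattern keeps its shape, and its sign in each layer reverses after one drive period.

For $N\ge4$ it has no spatial period. Indeed, $\mathbf k_{j-1}+\mathbf k_{j+1}=2\cos(\pi/N)\,\mathbf k_j$ with an irrational coefficient, so a period would be orthogonal to every $\mathbf k_j$. The quasiperiodicity is spontaneous, since the optical potential is periodic.

Equation (14) leaves the phases $\alpha_j$ free. For $N=6$, four combinations are translations and phasons. The remaining two, $\alpha_0-\alpha_2+\alpha_4$ and $\alpha_1-\alpha_3+\alpha_5$, are fixed only at higher order. When all $\alpha_j=0$ the envelope has exact $D_{12}$ symmetry, which Eq. (2) preserves.

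We now give an explicit twelve-fold example. For $N=6$ the nodes are $0,\frac14,\frac14,\frac34,\frac34$, and

$$
\begin{aligned}
H(1)&=K(0)+K(\tfrac14)-K(\tfrac34)+\tfrac34\big[K'(\tfrac14)+K'(\tfrac34)\big],\\
P(1)R(0)&=\tfrac{32}{3}K(0)-9K(\tfrac14)-\tfrac53K(\tfrac34)+K'(0)+\tfrac94K'(\tfrac14)+\tfrac14K'(\tfrac34).
\end{aligned}
$$

Take $\langle u_1^2u_2^2\rangle=\langle u_1^4\rangle/2$, so that $\mu_s=\mu_n/3$, and let $J=\mu_n/4$. Equation (9) gives $\epsilon_c=7\mu_n/18$. At $\epsilon=0.36\mu_n$, where $\omega\simeq2.2917\mu_n$, Eq. (15) has the following values.

| $y$ | $0$ | $1/4$ | $3/4$ |
|---|---|---|---|
| $K(y)/K(1)$ | 0.002443 | 0.010714 | 0.12606 |
| $K'(y)/K(1)$ | 0.01997 | 0.05182 | 0.75883 |

Condition (16) becomes $0.495<0.5<0.541$. The twelve-fold quasicrystal is therefore the global minimum at this frequency and in an interval around it.

### C. The momentum-space moiré quasicrystal patterns

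In momentum space, Eq. (18) surrounds each Bragg peak of the lattice with $2N$ equal satellites on a circle of radius $k$. Their weights do not depend on the $\alpha_j$. This ring of peaks stays stable beyond the interval (16), as we now show for $N=6$.

Write $K_\phi=K(\cos^2\phi)/K(1)$ and define

$$
C_{\rm in}=2K_{30^\circ}+2K_{60^\circ}+K_{90^\circ},\qquad
C_{\rm out}=2\big(K_{15^\circ}+K_{45^\circ}+K_{75^\circ}\big).
$$

The steady intensity is $I=\sigma/[K(1)(\frac12+C_{\rm in})]$. If $C_{\rm in}<\frac12$, then $M$ is diagonally dominant and hence positive definite.

A new wave is suppressed least when it lies midway between two peaks. To see this, note that the numbers $\cos2(\phi-\phi_j)$ are the six points at which the sixth Chebyshev polynomial equals $\cos12\phi$. The derivative of $\sum_jK_{\phi-\phi_j}$ with respect to $\cos12\phi$ is therefore a positive multiple of a divided difference of $K'$, and so is positive. The sum is smallest at $\cos12\phi=-1$, where it equals $C_{\rm out}$. The twelve-fold pattern is thus stable if

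$$
C_{\rm in}<\tfrac12,\qquad C_{\rm out}>\tfrac12+C_{\rm in}.
\tag{19}
$$

For the parameters of the example, Eq. (15) gives:

| $\epsilon/\mu_n$ | 0.350 | 0.360 | 0.365 | 0.370 |
|---|---|---|---|---|
| $\omega/\mu_n$ | 2.271 | 2.292 | 2.302 | 2.312 |
| $C_{\rm in}$ | 0.408 | 0.276 | 0.211 | 0.149 |
| $C_{\rm out}$ | 1.274 | 1.048 | 0.911 | 0.751 |

To cover the frequencies between the columns, put $\xi_1=8\mu_n\epsilon/\omega^2$ and $\xi_2=16\epsilon^2/\omega^2$. Then

$$
\sqrt{\frac{\ell(z)}{\ell(1)}}=z\,\frac{1+2z\epsilon/\nu}{1+2\epsilon/\nu}\;\frac{1-\xi_1-\xi_2}{1-\xi_1z-\xi_2z^2}.
$$

For $0<z<1$ this decreases with each of $\epsilon/\nu$, $\xi_1$ and $\xi_2$. All three increase with $\epsilon$ while $\epsilon^2<4J(J+\mu_s)$, which holds here up to $\epsilon_c$. Thus every $K_\phi$ in Eq. (19) decreases with $\epsilon$. In the table, each $C_{\rm out}$ exceeds $\frac12$ plus the $C_{\rm in}$ of the preceding column. Equation (19) therefore holds throughout

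$$
2.271\le\omega/\mu_n\le2.312 .
\tag{20}
$$

In this window, a seed with arbitrary nonzero intensities in the six directions converges under Eq. (14) to the regular pattern. This follows from

$$
\frac{d}{dt}\sum_j(I_j-I\ln I_j)=-2\sum_{j,l}M_{jl}(I_j-I)(I_l-I).
$$

For $0.36\mu_n\le\epsilon<\epsilon_c$, stripes, squares, rhombi and hexagons are all unstable. Any steady state has $I_j\le2\sigma/K(1)$. If it contains at most three waves, some direction lies at least $30^\circ$ from all of them. A wave in that direction grows at a rate of at least $\sigma(1-6K_{30^\circ})>0.24\,\sigma$.

We turn to sidebands of the peaks, which destabilize the stripes of Ref. [14]. Consider any of the stable regular patterns above. Let its wave number lie slightly above resonance, with $\Delta>0$ and $\Delta^2/\Gamma\sigma$ fixed and small enough that waves in new directions still decay.

By Eq. (7), slow modulations are described by replacing $\sigma$ in Eq. (14) with $\sigma-(\Delta+D_j)^2/2\Gamma$. The operator $D_j$ multiplies $e^{i\mathbf p\cdot\mathbf r}$ by $E_s(|\mathbf k_j+\mathbf p|)-E_s(k)$. This is the usual envelope equation [27], and it is again a gradient flow.

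Perturb $A_j=\sqrt I$ by $b_je^{i\mathbf p\cdot\mathbf r}+c_j^*e^{-i\mathbf p\cdot\mathbf r}$, and let $D_\pm=D_j(\pm\mathbf p)$. The second variation of $2\Gamma F$ is

$$
\sum_j\Big[(D_+^2+2\Delta D_+)|b_j|^2+(D_-^2+2\Delta D_-)|c_j|^2\Big]+2\Gamma I\sum_{j,l}M_{jl}(b_j+c_j)^*(b_l+c_l).
$$

Put $X_j=D_+|b_j|-D_-|c_j|$ and $Y_j=|b_j|-|c_j|$, and let $M_{\min}$ be the smallest eigenvalue of $M$. The second variation is at least

$$
\sum_j\Big[\tfrac12X_j^2+2\Delta X_jY_j+2\Gamma IM_{\min}Y_j^2+2\Delta(D_++D_-)|b_jc_j|\Big].
$$

The dispersion $E_s=\sqrt\nu\sqrt{\nu+2\mu_s}$ is a product of positive, increasing, strictly convex functions of $k$. It is therefore strictly convex in $\mathbf k$, so $D_++D_->0$ for $\mathbf p\ne0$. Sidebands in every direction are thus damped when

$$
0<\Delta<\sqrt{\Gamma IM_{\min}} .
\tag{21}
$$

Finally, modulations of the pattern couple to sound. For a modulation with wave vector $\mathbf p$, the slow part of the right side of Eq. (11) is $-p^2\sum_j\Pi_j\,\delta\mathcal N_j$, where

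$$
\mathcal N_j=\frac{\omega I_j}{n_0\nu},\qquad
\Pi_j=n_0\frac{\partial E_s}{\partial n_0}+k\frac{\partial E_s}{\partial k}(\hat{\mathbf k}_j\cdot\hat{\mathbf p})^2 .
$$

Conversely, a sound wave changes the density and carries the pattern with its flow. This shifts the detuning of wave $j$ by $\Pi_j\,\delta n/n_0$.

Since $\mathcal N_j=O(\sigma)$ and $\Delta=O(\sigma^{1/2})$, this feedback changes the decay rates of the pattern only by a relative amount $O(\sigma^{1/2})$. The nonlinear frequency shifts have an effect of the same size. Sound itself must be checked separately, because its own damping vanishes as $p\to0$.

For sound of frequency $\varpi$, the linearized intensity equations give

$$
(2IM-i\varpi)\,\delta\boldsymbol{\mathcal N}=-\frac{2\mathcal N\Delta}{\Gamma}\,\boldsymbol\Pi\,\frac{\delta n}{n_0},
$$

where $\mathcal N$ is the steady value of $\mathcal N_j$. Substitution in Eq. (11) yields, at long wavelength,

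$$
\frac{\varpi^2}{p^2}=\mu_n-i\varpi\lambda_nn_0-\frac{2\mathcal N\Delta}{\Gamma n_0}\,\boldsymbol\Pi^{T}(2IM-i\varpi)^{-1}\boldsymbol\Pi .
\tag{22}
$$

The last term is $O(\sigma^{1/2})$ and can be evaluated at the real frequency $\varpi=\sqrt{\mu_n}\,p$. There

$$
\mathrm{Im}\,(2IM-i\varpi)^{-1}=\varpi\,(4I^2M^2+\varpi^2)^{-1}
$$

is positive definite. For $\Delta>0$ the pattern therefore increases the damping of sound, and the band (21) is also acoustically stable at leading order.

## V. Conclusions and Discussions

We have derived the resonance condition (8) and the mode coupling (15) for a driven, weakly damped Bose gas in a twisted bilayer lattice. The twist generates the spin interaction $g_s$, through which pairs of Faraday waves lose energy to phonons. The drive frequency sets the angular range of this loss and hence the rotational order of the pattern.

Every even order from eight upward has a frequency window in which the corresponding quasicrystal is stable and has a lower Lyapunov function than any other superposition of resonant standing waves. This holds at every nontrivial commensurate angle, including the $9.43^\circ$ of Ref. [15]. In our example the twelve-fold state is stable over nearly 2% of the drive frequency, and its lifetime in the amplitude equations is unlimited.

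The analysis assumes a uniform mean-field condensate, energies below the moiré scale, damping with $\lambda_s\ll\lambda_n$, and a drive close to threshold. It therefore describes a different operating regime from the trapped, undamped simulations of Ref. [15], where $\Omega$ equals the recoil energy. We have not proved convergence of the expansions to exact solutions of Eq. (1). Nor have we computed the slower locking of the two remaining phases of the twelve-fold state, which affects its real-space motif but not its twelve leading peaks. Growth from noise may also end in a local minimum of $F$, so weak seeding is the safer way to prepare a chosen order.

The predicted signature is a persistent ring of $2N$ equal momentum peaks. Their weight should grow linearly with $h-h_c$, and their number is set by the drive frequency.
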